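# Production of charged scalar particles by a point charge in de Sitter spacetime, to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The production of scalar pairs with definite angular momentum by a Coulomb field in the de Sitter expanding universe has so far been computed in first order. We obtain the amplitude to all orders, for every mass $m>3\omega/2$ and every partial wave with $l+\frac12>Ze^2$. The late-time spectrum is a Bose distribution whose exponent is shifted by an odd function of the energy. It follows that a charge of either sign strictly increases the number of pairs in each of these partial waves. We also prove that the exact rate differs from the lowest-order rate by $O\big((Ze^2)^4(l+\frac12)^{-7}\big)$, uniformly up to the critical charge. The exact rates therefore decrease like $l^{-3}$, with an explicit coefficient. The total rate is finite, while the mean orbital quantum number is infinite.

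## I. Introduction

The creation of particles by the expansion of space goes back to Schrödinger and Parker [1]. In de Sitter spacetime with Hubble constant $\omega$, a heavy scalar field in the Bunch–Davies vacuum has the late-time occupation number $(e^{2\pi\mu}-1)^{-1}$, where $\mu^2=m^2/\omega^2-9/4$ [2]. The effect of a uniform electric field on this number is known exactly [3].

The field of a point charge has mostly been treated perturbatively. First-order amplitudes with plane waves were found for fermions by Crucean [4] and for scalars by Crucean and Băloi [5]. The fermion probability was integrated over the momenta in [6], at fixed angles, with cutoffs and an approximate integrand. The work closest to ours is that of Băloi [7], who computed the first-order scalar amplitude with spherical waves. She concluded from graphs, drawn at fixed momenta, that small angular momenta and large expansion rates are favoured.

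It is also known that the exact radial equation in the static chart is of Heun type. Öner and Yeşiltaş [8] use it to discuss Boltzmann factors inside the horizon. We know of no earlier computation of the amplitude of [7] beyond first order, or of the corresponding rates.

The aim of this paper is to give both. We use three established ideas: the energy basis of the expanding chart [9], the definition of positive frequency by continuation across a horizon [10], and the rotation to imaginary conformal time [11]. In the present problem the rotation gives a potential whose imaginary part has a fixed sign. This allows us to prove exact statements without a closed formula for the Heun connection coefficients.

The exact modes are given in the second section, and the exact amplitude and spectrum in the third. The fourth section treats the dependence on the angular momentum, and the fifth the limit of weak gravitational field. Conclusions are in the sixth section. The derivations are collected in the Appendix.

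## II. Spherical wave solutions

We write the metric as
$$ds^2=dt^2-e^{2\omega t}d\vec x^{\,2}=\frac{dz^2-d\vec x^{\,2}}{(\omega z)^2},\qquad z=-t_c=\frac{e^{-\omega t}}{\omega},\tag{1}$$
where $t_c$ is the conformal time. By conformal invariance, the potential of a point charge is the one-form $(Ze/r)\,dt_c$. Its components in the two charts are
$$A^{t_c}=\frac{Ze}{r}e^{-2\omega t},\qquad A^{t}=\frac{Ze}{r}e^{-\omega t}.\tag{2}$$
In [5,7] the first expression is contracted with $\partial_t$. Read as a component along $t$, it gives an electric flux proportional to $e^{-\omega t}$, so it does not describe a constant charge. We use (2). For this reason even our first-order amplitude differs from that of [7] in its temporal factor.

Let $\gamma=\pm Ze^2$, with $\gamma>0$ when the particle is repelled. Throughout the paper
$$\mu=\sqrt{m^2/\omega^2-9/4}>0,\qquad L=l+\tfrac12>|\gamma|,\qquad \sigma=\sqrt{L^2-\gamma^2}.$$
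For $\varphi=\omega z\,u(z,r)Y_{l,m_l}/r$, the minimally coupled Klein–Gordon equation is
$$\Big(\partial_z-\frac{i\gamma}{r}\Big)^2u-\partial_r^2u+\Big[\frac{l(l+1)}{r^2}+\frac{\mu^2+1/4}{z^2}\Big]u=0 .\tag{3}$$
The conserved scalar product is $(u,u')=-i\int_0^\infty dr\,\big(\bar u\,\partial_zu'-u'\partial_z\bar u-2i\gamma\,\bar uu'/r\big)$. At the origin we impose the usual regularity condition $u\sim r^{\sigma+1/2}$. For $\gamma=0$ the normalized modes of [7] are
$$u_p=\tfrac12\sqrt{\pi zpr}\;e^{-\pi\mu/2}H^{(1)}_{i\mu}(pz)\,J_L(pr).\tag{4}$$

The charge breaks translation invariance, but (3) remains invariant under $(z,r)\to(\lambda z,\lambda r)$. We therefore look for modes of definite energy $\omega\epsilon$, with $\epsilon$ real:
$$u=z^{i\epsilon}\rho^{\sigma+1/2}h(\rho),\qquad \rho=r/z .\tag{5}$$
With $\vartheta=\rho\,d/d\rho$ and $\alpha_\pm=\sigma+1-i\epsilon\pm i\mu$, equation (3) becomes
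$$\vartheta(\vartheta+2\sigma)h=2i\gamma\rho\,\big(\vartheta+\sigma+\tfrac12-i\epsilon\big)h+\rho^2(\vartheta+\alpha_+)(\vartheta+\alpha_-)h .\tag{6}$$
This is a Heun equation with singular points $0,\pm1,\infty$. Put $\kappa=\epsilon-\gamma$. In the notation of [12, §31.3], the solution regular at the origin and the two solutions at infinity are
$$\begin{aligned}h&=H\ell\big(-1,-i\gamma(2\sigma+1-2i\epsilon);\,\alpha_+,\alpha_-,2\sigma+1,1-i\kappa;\,\rho\big),\\ h_\pm&=\rho^{-\alpha_\pm}H\ell\big(-1,-i\gamma(1\pm2i\mu);\,\alpha_\pm,\alpha_\pm-2\sigma,1\pm2i\mu,1-i\kappa;\,1/\rho\big).\end{aligned}\tag{7}$$
All three are analytic for $\operatorname{Im}\rho<0$.

The positive frequency *in* modes are the boundary values of (5) from $\operatorname{Im}z>0$, that is, from $\operatorname{Im}\rho<0$. To see this, note that the exponents of (6) at the horizon $\rho=1$ are $0$ and $i\kappa$. In the far past the incoming part of (5) is then proportional to $r^{i\gamma}(z-r+i0)^{i\kappa}$. These functions are the Mellin transforms of the incoming Coulomb waves $r^{i\gamma}e^{iE(z-r)}$ with $E>0$, and they span the same space.

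The negative frequency modes are obtained by the opposite continuation. For $\gamma=0$ the state defined in this way is the Bunch–Davies vacuum.

## III. Probability of pair production

All the results are expressed through one ratio of Wronskians,
$$S_l(\epsilon,\gamma)=-e^{\pi\mu}\,\frac{W[h,h_+]}{W[h,h_-]}\bigg|_{\rho=-i},\qquad T_l(\epsilon,\gamma)=\frac{S_l(\epsilon,\gamma)}{S_l(\epsilon,0)} .\tag{8}$$
The free value is the phase
$$S_l(\epsilon,0)=-\frac{\Gamma(1+i\mu)}{\Gamma(1-i\mu)\,q(\mu+\epsilon)\,q(\mu-\epsilon)},\qquad q(\nu)=\frac{\Gamma\big(\frac{L+1+i\nu}2\big)}{\Gamma\big(\frac{L+1-i\nu}2\big)} .\tag{9}$$

**The exact amplitude.** As in [5,7], let the final particles be those of the solutions which approach (4) for $t\to\infty$. Put $s=\ln(p/p')$. The amplitude of $vacuum\to\varphi+\varphi^*$, relative to the vacuum persistence amplitude, is
$$\boxed{\;\mathcal A_{i\to f}=\frac{(-1)^{m_l}\delta_{l,l'}\delta_{m_l,-m_l'}}{2\pi\sqrt{pp'}}\int_{-\infty}^{\infty}d\epsilon\;e^{-i\epsilon s}\,\overline{B_l(\epsilon)},\qquad B_l=\frac{1-T_l}{e^{\pi\mu}-e^{-\pi\mu}T_l}\;}\tag{10}$$
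and the relative probability is $|\mathcal A_{i\to f}|^2$. The formula is derived in Appendix A.2, and the integral converges absolutely by Appendix A.5. The mean number of pairs in the mode $(\epsilon,l,m_l)$, including multiple production, is
$$N_l(\epsilon)=\frac{|B_l|^2}{1-|B_l|^2}=\frac{|T_l-1|^2}{(e^{2\pi\mu}-1)(1-e^{-2\pi\mu}|T_l|^2)} .\tag{11}$$

**The exact late-time spectrum.** Nonperturbative studies [2,3] count instead the particles whose modes oscillate as $e^{-i\mu\omega t}$ at late times. Their mean number is
$$n_l(\epsilon)=\frac1{e^{2\pi\mu-2\Delta_l(\epsilon)}-1},\qquad \Delta_l=\ln|T_l| .\tag{12}$$
In Appendix A.3 we prove that, to all orders in $\gamma$,
$$\Delta_l(-\epsilon)=-\Delta_l(\epsilon),\qquad \operatorname{sgn}\Delta_l(\epsilon)=-\operatorname{sgn}(\gamma\epsilon),\qquad|\Delta_l|<\pi\mu .\tag{13}$$
The first property gives a relation in which neither the charge nor $l$ appears:
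$$\boxed{\;\frac{n_l(\epsilon)}{1+n_l(\epsilon)}\cdot\frac{n_l(-\epsilon)}{1+n_l(-\epsilon)}=e^{-4\pi\mu}\;}\tag{14}$$
A similar relation, with a field-dependent $\mu$, can be read from the closed formulas for a uniform field [3].

Let $n^{(0)}=(e^{2\pi\mu}-1)^{-1}$. Since (12) is strictly convex in $\Delta_l$, we have
$$n_l(\epsilon)+n_l(-\epsilon)>2n^{(0)}\qquad\text{whenever }\gamma\epsilon\ne0 .$$
The charge thus enhances half of the modes and suppresses the other half, and the gain always exceeds the loss. By the last property in (13), no mode falls below $(e^{4\pi\mu}-1)^{-1}$.

**Rates.** For given $(l,m_l)$, the number of particles in $dp$ is $(dp/2\pi p)\int d\epsilon\,N_l$. The integral over $p$ diverges logarithmically because the process is stationary. A fixed physical momentum corresponds to $p\propto e^{\omega t}$, so $dp/p=\omega\,dt$. The production rate per state $(l,m_l)$, and the excess rate of late-time particles, are therefore
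$$\mathcal R_l=\frac{\omega}{2\pi}\int d\epsilon\,N_l(\epsilon),\qquad \mathcal E_l=\frac\omega{2\pi}\int d\epsilon\,\big[n_l(\epsilon)-n^{(0)}\big].\tag{15}$$
Both integrals converge absolutely (Appendix A.5). By the convexity inequality, $\mathcal E_l>0$ for every $\gamma\neq0$.

## IV. Dependence on the angular momentum

The term of (10) linear in $\gamma$ is (Appendix A.4)
$$\mathcal A^{(1)}_{i\to f}=-\frac{i\gamma\,(-1)^{m_l}\delta_{l,l'}\delta_{m_l,-m_l'}}{4\pi\sqrt{pp'}}\,F_l(s),\qquad F_l(s)=\sinh s\;G(s)\,Q_l(\cosh s).\tag{16}$$
Here $Q_l$ is the Legendre function of the second kind, and
$$G(s)=G_0\;{}_2F_1\Big(\tfrac32+i\mu,\tfrac32-i\mu;2;-\sinh^2\tfrac s2\Big),\qquad G_0=\frac{\pi(\mu^2+1/4)}{\cosh\pi\mu}.\tag{17}$$
The factor $Q_l$ is the radial integral of [7] in another form. The corresponding Born rate is
$$\mathcal R^B_l=\frac{\omega\gamma^2}{8\pi^2}\int_0^\infty F_l(s)^2\,ds .\tag{18}$$

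Our main estimate controls all the higher orders at once. *There is a constant $C$, depending only on $\mu$, such that for every $l\ge0$ and every $|\gamma|<l+\frac12$,*
$$\boxed{\;\big|\mathcal R_l-\mathcal R_l^B\big|+\big|\mathcal E_l-2\coth(\pi\mu)\,\mathcal R_l^B\big|\le\frac{C\,\omega\gamma^4}{(l+\frac12)^7}\;}\tag{19}$$
The proof is in Appendix A.5. The charge need not be small, and it may grow in proportion to $l$. The estimate has the following consequences, derived in Appendix A.6.

**(a) The tail.** For $l\to\infty$, uniformly in $0<|\gamma|<l+\frac12$,
$$\mathcal R_l\sim\frac{\pi^2(\mu^2+1/4)^2}{256\cosh^2\pi\mu}\;\frac{\omega\gamma^2}{l^3},\qquad \mathcal E_l\sim2\coth(\pi\mu)\,\mathcal R_l .\tag{20}$$
The coefficient receives no correction from higher orders. At fixed $p'/p$ the amplitude (16) decreases exponentially with $l$, as in the graphs of [7]. The power law comes from pairs with $|\ln(p/p')|\lesssim1/l$.

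**(b) The total rate.** For $|\gamma|<\frac12$ all the partial waves are subcritical, and the total rates are finite:
$$\begin{aligned}\sum_l(2l+1)\mathcal R_l&=\mathcal R^B+O(\omega\gamma^4),\qquad \mathcal R^B=\frac{\omega\gamma^2}{8\pi^2}\int_0^\infty G(s)^2ds,\\ \sum_l(2l+1)\mathcal E_l&=2\coth(\pi\mu)\,\mathcal R^B+O(\omega\gamma^4).\end{aligned}\tag{21}$$
By (20), the sum $\sum_l l(2l+1)\mathcal R_l$ diverges for $\gamma\ne0$. The mean orbital quantum number of the produced particles is therefore infinite.

**(c) Monotonicity.** There is a constant $c>0$, depending only on $\mu$, such that
$$\mathcal R_{l+1}<\mathcal R_l\quad\text{and}\quad\mathcal E_{l+1}<\mathcal E_l\qquad\text{if}\quad 0<\gamma^2<\min(L^2,cL^3).\tag{22}$$
For a weak enough charge the exact rates thus decrease strictly with $l$, starting from $l=0$. This proves, beyond perturbation theory, the ordering suggested in [7]. For an arbitrary charge they decrease along all subcritical waves with $L>1/c$.

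## V. Weak gravitational field limit

This section concerns the Born rate only, because the constant in (19) is not claimed to be uniform in $\mu$. From (B5) and Parseval's identity,
$$\mathcal R^B=\frac{\omega\gamma^2}{2\pi^5}\,(\Omega*\Omega)(2\mu),\qquad \Omega(x)=\Big|\Gamma\Big(\frac34+\frac{ix}2\Big)\Big|^4,\tag{23}$$
where $*$ denotes convolution on the real line. By the product formula for $\Gamma$, the even function $\Omega$ decreases strictly with $|x|$. Hence, for $a>0$,
$$(\Omega*\Omega)'(a)=\int_0^\infty\Omega'(x)\,[\Omega(a-x)-\Omega(a+x)]\,dx<0 .$$
So $\mathcal R^B/\omega$ decreases strictly with $m/\omega$. Stirling's formula gives $\Omega(x)\sim2\pi^2|x|e^{-\pi|x|}$, and therefore
$$\mathcal R^B\sim\frac{8}{3\pi}\,\omega\gamma^2\mu^3e^{-2\pi\mu},\qquad\mu\to\infty .\tag{24}$$

We can also find how this rate is shared among the partial waves. Put $L=x\mu$ and $s=\tau/\mu$ in (18). As $\mu\to\infty$, the series (17) gives $G/G_0\to2J_1(\tau)/\tau$, and (B6) gives $Q_l\to K_0(x\tau)$. By Fatou's lemma and (24), the lower limit of $\mu(2l+1)\mathcal R_l^B/\mathcal R^B$ is at least
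$$\varrho(x)=\frac{3\pi}2\,x\int_0^\infty J_1(\tau)^2K_0(x\tau)^2\,d\tau .\tag{25}$$
By (B7), $\int_0^\infty\varrho\,dx=1$. No probability is left over, so $\varrho$ is the limiting density of $l/\mu$. Thus $l=0$ remains the most probable single state, but once the degeneracy $2l+1$ is included, a typical heavy particle has $l$ of order $m/\omega$.

## VI. Concluding remarks

We have replaced the first-order amplitude for scalar pair production in a Coulomb field by the exact amplitude (10). The same function $T_l$ determines the particle number used in perturbative de Sitter QED and the one used in the Bogoliubov approach. In lowest order, and at large $l$ in all orders, the two rates differ by the factor $2\coth\pi\mu$. The relation (14), the enhancement $\mathcal E_l>0$ and the $l^{-3}$ law hold without any expansion in the charge.

The electromagnetic and gravitational fields were treated as fixed backgrounds. We have not treated supercritical waves, which need a model of the source, or masses $m\le3\omega/2$. We have also not decided whether the lowest few rates remain ordered when the charge is close to critical.

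## VII. Appendix

### A. Analytical results

We often omit the index $l$. In A.1, A.3 and A.5 we allow the endpoint $|\gamma|=L$, where (7) remains well defined.

#### 1. The norm of the *in* modes

The function
$$\psi=\rho^{\sigma-1/2}(1-\rho)^{-i\kappa/2}(1+\rho)^{-i(\epsilon+\gamma)/2}\,h\tag{A1}$$
satisfies the radial equation of the static chart,
$$\big(\rho^2(1-\rho^2)\psi'\big)'+\Big[\frac{(\epsilon\rho-\gamma)^2}{1-\rho^2}-l(l+1)-\big(\mu^2+\tfrac94\big)\rho^2\Big]\psi=0 .\tag{A2}$$
The coefficients are real and $\psi\sim\rho^{\sigma-1/2}$ at the origin, so $\psi$ is real on $(0,1)$. After continuation through $\operatorname{Im}\rho<0$,
$$\psi\simeq c_+\rho^{-3/2-i\mu}+c_-\rho^{-3/2+i\mu},\qquad\rho\to\infty .\tag{A3}$$
Up to a common factor, $c_\pm$ are the coefficients of $h_\pm$ in $h$. By (8), the ratio $w=c_-/c_+$ equals $e^{-\pi\mu}S$. We now show that $|c_-|<|c_+|$.

The current $\rho^2(\rho^2-1)\operatorname{Im}(\bar\psi\psi')$ is constant on $(1,\infty)$. Its value at infinity is $\mu(|c_-|^2-|c_+|^2)$.

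If $\kappa\ne0$, then $\psi\simeq c_0(1-\rho)^{i\kappa/2}+\bar c_0(1-\rho)^{-i\kappa/2}$ near the horizon, with $c_0\ne0$. The continuation replaces $1-\rho$ by $e^{i\pi}(\rho-1)$. Evaluating the current at $\rho\to1^+$ gives
$$\mu(|c_+|^2-|c_-|^2)=2\kappa\sinh(\pi\kappa)\,|c_0|^2>0 .$$

If $\kappa=0$, then $\psi\simeq c_1+c_2\ln(1-\rho)$ with real $c_1,c_2$, and the same computation gives $2\pi c_2^2$. To see that $c_2\neq0$, note that $\Phi=\rho^{1/2-\sigma}\psi$ obeys
$$\big(\rho^{2\sigma+1}(1-\rho^2)\Phi'\big)'=\rho^{2\sigma}\Big[\frac{2\gamma^2}{1+\rho}+\big(\mu^2+(\sigma+1)^2\big)\rho\Big]\Phi,\qquad\Phi(0)=1 .$$
The bracket is positive. Hence $\Phi$ stays positive and $\rho^{2\sigma+1}(1-\rho^2)\Phi'$ increases strictly from zero. Its limit at $\rho=1$, which is $-2c_2$, cannot vanish.

We conclude that
$$|w|=e^{-\pi\mu}|S|<1\qquad\text{for all real }\epsilon\text{ and }|\gamma|\le L.\tag{A4}$$
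The Frobenius solutions (7) depend analytically on $(\epsilon,\gamma,\sigma)$ for $\sigma\ge0$. So $S$ is continuous on the set in (A4), and real analytic for $|\gamma|<L$.

#### 2. The Bogoliubov coefficients

A wave packet that is smooth in $\epsilon$ dies out at fixed $\rho$ when $z\to0$. Scalar products can therefore be computed from the forms at $\rho\to\infty$. The late-time forms
$$e^\pm_\epsilon=(4\pi\mu)^{-1/2}\,r^{i\epsilon}\rho^{-1/2\mp i\mu}$$
satisfy $(e^\pm_\epsilon,e^\pm_{\epsilon'})=\pm\delta(\epsilon-\epsilon')$ and $(e^+_\epsilon,e^-_{\epsilon'})=0$. The opposite continuation replaces $\psi$ by $\bar\psi$. By (A3), the normalized *in* modes of positive and negative frequency tend to
$$\frac{e^+_\epsilon+we^-_\epsilon}{\sqrt{1-|w|^2}},\qquad\frac{e^-_\epsilon+\bar we^+_\epsilon}{\sqrt{1-|w|^2}} .\tag{A5}$$
The number of $e^+$ quanta is thus $|w|^2/(1-|w|^2)$. Since (9) is a phase, this is (12).

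To pass to the basis (4), define
$$M_\epsilon=\int_0^\infty\frac{dp}{\sqrt{2\pi p}}\,\Big(\frac p2\Big)^{-i\epsilon}u_p .$$
Let $S_0$ be the right-hand side of (9). From (B1) and (B2), at late times
$$M_\epsilon\simeq e^{i\theta(\epsilon)}\,\frac{e^+_\epsilon+e^{-\pi\mu}S_0\,e^-_\epsilon}{\sqrt{1-e^{-2\pi\mu}}},\qquad e^{i\theta(\epsilon)}=q(\mu-\epsilon)\frac{|\Gamma(1+i\mu)|}{\Gamma(1+i\mu)} .$$
The function $M_\epsilon$ is regular at the origin, homogeneous of degree $i\epsilon$, and analytic for $\operatorname{Im}z>0$. It is therefore the *in* mode for $\gamma=0$, which proves (9).

We have $\overline{e^\pm_{-\epsilon}}=e^\mp_\epsilon$ and $e^{i\theta(\epsilon)+i\theta(-\epsilon)}=-1/S_0$. Hence, for any number $B$,
$$M_\epsilon+B\,\overline{M_{-\epsilon}}\ \propto\ (1-Be^{-\pi\mu})\,e^+_\epsilon+S_0(e^{-\pi\mu}-B)\,e^-_\epsilon .$$
This is proportional to the first mode in (A5) exactly when $B$ has the value given in (10).

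Let $a_p^\dagger$ create a final particle $(p,l,m_l)$, and let $b_{p'}^\dagger$ create a final antiparticle $(p',l,-m_l)$. The coefficients of $M_\epsilon Y_{l,m_l}$ and $\overline{M_{-\epsilon}}\,Y_{l,m_l}$ in the field are $a_\epsilon$ and $b_\epsilon^\dagger$, where
$$a^\dagger_\epsilon=\int\frac{dp}{\sqrt{2\pi p}}\Big(\frac p2\Big)^{-i\epsilon}a_p^\dagger,\qquad b_\epsilon^\dagger=(-1)^{m_l}\int\frac{dp'}{\sqrt{2\pi p'}}\Big(\frac{p'}2\Big)^{i\epsilon}b^\dagger_{p'} .$$
The *in* vacuum is annihilated by $a_\epsilon-\bar Bb_\epsilon^\dagger$ and $b_\epsilon-\bar Ba_\epsilon^\dagger$. It is therefore proportional to
$$\exp\Big(\sum_{l,m_l}\int d\epsilon\,\bar B\,a_\epsilon^\dagger b_\epsilon^\dagger\Big)|0,out\rangle .$$
This gives (10), (11) and $\langle a_p^\dagger a_p\rangle=(2\pi p)^{-1}\int N_l\,d\epsilon$.

#### 3. The equation on the imaginary axis

Put $\rho=-iy$ with $y>0$, and let $\chi\propto y^{1/2}\psi(-iy)$ be normalized by $\chi\sim y^\sigma$. With $D=y\,d/dy$, $f=1+y^2$ and $M^2=\mu^2+1$, equation (A2) becomes
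$$D(fD\chi)=U\chi,\qquad U=L^2+\frac{(\epsilon y-i\gamma)^2}{f}-M^2y^2 .\tag{A6}$$
At infinity $\chi\simeq y^{-1}(j_+y^{i\mu}+j_-y^{-i\mu})$. Since $y^{\pm i\mu}=e^{\mp\pi\mu/2}\rho^{\pm i\mu}$, comparison with (A3) gives $S=j_+/j_-$, with $j_-\ne0$.

Changing the sign of either $\epsilon$ or $\gamma$ conjugates $U$, and hence $\chi$. It therefore replaces $j_\pm$ by $\overline{j_\mp}$. So $j_+\neq0$ as well, and
$$T(-\epsilon,\gamma)=T(\epsilon,-\gamma)=1/\overline{T(\epsilon,\gamma)} .\tag{A7}$$

Next multiply (A6) by $\bar\chi/y$, take the imaginary part and integrate. The boundary term at the origin vanishes, and we obtain
$$\mu\big(|j_+|^2-|j_-|^2\big)=-2\gamma\epsilon\,I,\qquad I=\int_0^\infty\frac{|\chi|^2}{1+y^2}\,dy>0 .\tag{A8}$$
Equations (A7) and (A8) give the first two properties in (13). Equation (A4) gives $\Delta<\pi\mu$, and oddness then gives $\Delta>-\pi\mu$.

#### 4. The first order

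By (A7), $\partial_\gamma T$ is real at $\gamma=0$. By (A8) it equals $-\epsilon I/(\mu|j_-|^2)$, evaluated on the real free solution $\chi$. This ratio does not depend on the normalization of $\chi$.

Up to a constant, the value of $M_\epsilon$ at $r=1$ and $z=i\zeta$ is
$$v(\zeta)=\int_0^\infty dp\;p^{-i\epsilon}J_L(p)\,k_p(\zeta),\qquad k_p=\sqrt\zeta\,K_{i\mu}(p\zeta).$$
By (5) and (A1), we may rescale $\chi$ so that $v=(1+\zeta^2)^{i\epsilon/2}y^{1/2}\chi(y)$ up to a constant phase, where $y=1/\zeta$. Then (B1) and (B2) give
$$|j_-|^2=\tfrac14|\Gamma(i\mu)|^2=\frac{\pi}{4\mu\sinh\pi\mu}.$$
Since $\chi$ is real, we also have $\int_0^\infty(\bar vv'-v\bar v')\,d\zeta=2i\epsilon I$.

We now compute this last integral from the definition of $v$. The Wronskian $W=k_{p'}k_p'-k_pk_{p'}'$ obeys $W'=(p^2-p'^2)k_pk_{p'}$. An integration by parts and (B4) give the temporal integral
$$\int_0^\infty W\,d\zeta=-(p^2-p'^2)\int_0^\infty\zeta^2K_{i\mu}(p\zeta)K_{i\mu}(p'\zeta)\,d\zeta=-\frac{\pi\sinh s\;G(s)}{4\sqrt{pp'}} .$$
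Set $p=xe^{s/2}$ and $p'=xe^{-s/2}$, so that $dp\,dp'=x\,dx\,ds$, and integrate over $x$ with (B3). To exchange the integrations one inserts $(pp')^{-\delta}$, which gives absolute convergence for small $\delta>0$, and then lets $\delta\to0$. The result is
$$\epsilon I=\tfrac14\hat F_l(\epsilon),\qquad \hat F_l(\epsilon)=\int_0^\infty\sin(\epsilon s)F_l(s)\,ds .$$
Therefore
$$\partial_\gamma T\big|_{\gamma=0}=-\frac{\sinh\pi\mu}{\pi}\hat F_l,\qquad B_l=\frac{\gamma}{2\pi}\hat F_l+O(\gamma^2).\tag{A9}$$
Fourier inversion gives (16), and Parseval's identity gives (18).

#### 5. The uniform estimate

Let $\Lambda=\sqrt{L^2+\epsilon^2}$ and $g=\gamma/\Lambda^2$, so that $|g|\le1/\Lambda\le2$. In this subsection all implied constants depend only on $\mu$. We claim that, for every $l$, every real $\epsilon$ and every $|\gamma|\le L$,
$$T=1+t_1g+t_2g^2+O(|g|^3),\qquad t_1,t_2=O(1),\qquad\big(1-e^{-2\pi\mu}|T|^2\big)^{-1}=O(1),\tag{A10}$$
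where $t_1$ and $t_2$ do not depend on $\gamma$.

First suppose that $\Lambda\ge\Lambda_0$, with $\Lambda_0\ge24M$ to be chosen. We divide the half-line at $y_*=\Lambda/(24M)\ge1$.

*The region $y\le y_*$.* Put $P=\sqrt{L^2+\Lambda^2y^2}$ and $\Pi=P+24$. Since $P\ge\frac12$ and $y^2\le P/24$, we have
$$DP\le P,\qquad 24f\le\Pi\le49P,\qquad f\le\tfrac52P,\qquad M^2f\le\tfrac12\Lambda^2 .\tag{A11}$$
The potential can be written as $U=(P^2-\gamma^2-2i\gamma\epsilon y)/f-M^2y^2$. Thus $\operatorname{Re}U>0$, and for $\gamma=0$ we have $P^2/2f\le U\le P^2/f$. From (A6),
$$f\operatorname{Re}(\bar\chi D\chi)=\int_0^y\big(f|D\chi|^2+\operatorname{Re}U\,|\chi|^2\big)\frac{dy}y>0 .$$
So $\chi$ has no zeros in this region. The function $X=fD\chi/\chi$ satisfies
$$\operatorname{Re}X>0,\qquad DX=U-X^2/f,\qquad X(0)=\sigma .$$

Let $X_0$ be the real function obtained for $\gamma=0$. It obeys $X_0>P/6$. Indeed, this is true at $y=0$. At a first point of equality we would have
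$$DX_0\ge\frac{17P^2}{36f}\ge\frac{17}{90}P>D(P/6),$$
which is impossible.

We shall use the following elementary bound. *Suppose that $E$ is bounded near $y=0$ and satisfies $DE=\Sigma-aE/f$, where $\operatorname{Re}a\ge P/6$ and $|\Sigma|\le AP/(f\Pi^n)$ with $n\in\{0,1,2\}$. Then $|E|\le12A/\Pi^n$.*

To prove it, note that $nD\Pi/\Pi\le P/(12f)$ by (A11). Hence
$$D|\Pi^nE|\le\frac Pf\Big(A-\frac{|\Pi^nE|}{12}\Big).$$
The integral $\int P\,dy/(fy)$ diverges at the origin, so integration from $y=0$ gives $|\Pi^nE|\le12A$.

Now write
$$X=X_0+\gamma E_1,\qquad E_1=X_1+\gamma E_2,\qquad E_2=X_2+\gamma E_3,$$
where $X_1$ and $X_2$ are the values of $E_1$ and $E_2$ at $\gamma=0$. The Frobenius series shows that all these functions are bounded near $y=0$. Successive subtractions in the equation for $X$ give
$$\begin{aligned}fDE_1&=-(2i\epsilon y+\gamma)-(X+X_0)E_1,\\ fDE_2&=-(1+E_1^2)-2X_0E_2,\\ fDE_3&=-(E_1+X_1)E_2-2X_0E_3 .\end{aligned}$$
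We have $|2i\epsilon y+\gamma|\le3P$ and $1\le49P/\Pi$. The bound, applied with $n=0,1,2$ in turn, gives
$$E_1,X_1=O(1),\qquad E_2,X_2=O(\Pi^{-1}),\qquad E_3=O(\Pi^{-2}).$$
Applied with $E=a=X_0$ and $n=0$, it gives $X_0\le12P(y_*)$. Since $P(y_*)$ is comparable to $\Lambda^2$, we conclude that
$$\xi\equiv\frac{X(y_*)}{\Lambda^2}=\xi_0+\xi_1g+\xi_2g^2+O(|g|^3),\qquad\xi_0,\xi_1,\xi_2=O(1).\tag{A12}$$

*The region $y\ge y_*$.* In the variable $x=\Lambda/y\in(0,24M]$ we have $D=-x\,d/dx$, and (A6) reads
$$\Big(1+\frac{x^2}{\Lambda^2}\Big)D^2\chi+2D\chi+M^2\chi=x^2\Big[\frac{L^2}{\Lambda^2}+\frac{(\epsilon/\Lambda-igx)^2}{1+x^2/\Lambda^2}\Big]\chi .$$
Regard $L/\Lambda$, $\epsilon/\Lambda$, $1/\Lambda$ and $g$ as independent real parameters in a compact set. The only singular point on $[0,24M]$ is $x=0$, and its exponents $1\mp i\mu$ do not depend on these parameters. The Frobenius solutions $\chi_\pm\sim x^{1\mp i\mu}$ and their derivatives at $x=24M$ are therefore smooth in the parameters, and their Wronskian does not vanish.

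Normalize $\chi$ to one at $x=24M$. At that point $D\chi=\xi x^2/(1+x^2/\Lambda^2)$. It follows that $\chi=\hat\jmath_+\chi_++\hat\jmath_-\chi_-$, where $\hat\jmath_\pm$ are smooth in the parameters and affine in $\xi$. Moreover $S=\Lambda^{-2i\mu}\hat\jmath_+/\hat\jmath_-$.

For $\gamma=0$ we have $|\hat\jmath_+|=|\hat\jmath_-|$, and the normalization $\chi=1$ bounds this common value from below. Choose $\Lambda_0$ so large that $|g|\le1/\Lambda_0$ is small. Taylor's formula and (A12) then give (A10).

*Bounded $\Lambda$.* If $\Lambda\le\Lambda_0$, there are finitely many values of $l$, and $(\epsilon,\gamma)$ lies in a compact set. The last statement of (A10) follows from (A4) and continuity. For $|\gamma|\le L/2$ the expansion follows from analyticity. For $|\gamma|\ge L/2$ it holds because $T$ is bounded and $g$ is bounded away from zero. This completes the proof of (A10).

*The rates.* By (A7), $t_1$ is real and odd in $\epsilon$, while $t_2$ is even in $\epsilon$. Also $\Delta$ is odd in $g$, so $\Delta=t_1g+O(|g|^3)$. Substitute (A10) into (11) and (12). The odd powers of $g$ cancel between $\epsilon$ and $-\epsilon$, leaving
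$$\frac{N_l(\epsilon)+N_l(-\epsilon)}2=\frac{t_1^2g^2}{4\sinh^2\pi\mu}+O(g^4),$$
$$\frac{n_l(\epsilon)+n_l(-\epsilon)}2-n^{(0)}=2\coth(\pi\mu)\,\frac{t_1^2g^2}{4\sinh^2\pi\mu}+O(g^4).$$
By (A9), the leading term in the first line integrates to $2\pi\mathcal R_l^B/\omega$. For the remainders,
$$\int_{-\infty}^\infty g^4\,d\epsilon=\frac{5\pi\gamma^4}{16L^7}.$$
This proves (19). Finally, (A10) shows that $B_l$ and $n_l-n^{(0)}$ are $O(|g|)$, so the integrals (10) and (15) converge absolutely.

#### 6. The sum over the angular momentum

Since $2\cosh u-2\cosh s\ge u^2-s^2$ for $u\ge s>0$, formula (B6) gives
$$0<Q_l(\cosh s)\le K_0(Ls),\qquad Q_l\Big(\cosh\frac\tau L\Big)\xrightarrow[L\to\infty]{}K_0(\tau),\qquad Q_{l+1}(\cosh s)<e^{-s}Q_l(\cosh s).$$
By (B5), $|G|\le G_0$. Put $s=\tau/L$ in (18). For $L\ge\frac32$ we have $L^2F_l^2\le G_0^2\tau^2e^{4\tau/3}K_0(\tau)^2$, which is integrable. Dominated convergence and (B7) give
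$$L^3\mathcal R_l^B\to\frac{\omega\gamma^2G_0^2}{256}.$$
By (19), the relative error of the Born rate is then $O(\gamma^2/L^4)=O(L^{-2})$. This proves (20).

The sum rule in (B6) gives $\sum_l(2l+1)F_l^2=G^2$. Together with (19), this proves (21).

Finally,
$$\mathcal R_l^B-\mathcal R_{l+1}^B\ge\frac{\omega\gamma^2}{8\pi^2}\int_0^\infty(1-e^{-2s})F_l^2\,ds\ge\frac{c'\omega\gamma^2}{L^4}$$
for some $c'>0$ depending only on $\mu$. The second inequality holds because the integral is positive for each $l$, and $L^4$ times it tends to $2G_0^2\int_0^\infty\tau^3K_0^2\,d\tau>0$. Comparison with the error in (19) proves (22).

### B. Useful integrals and formulas

We use the following standard results [12,13]. The Hankel function satisfies $e^{-\pi\mu/2}H^{(1)}_{i\mu}(x)=\frac{2}{i\pi}K_{i\mu}(-ix)$. For $x\to0$,
$$H^{(1)}_{i\mu}(x)\simeq\frac1{\sinh\pi\mu}\Big[\frac{e^{\pi\mu}(x/2)^{i\mu}}{\Gamma(1+i\mu)}-\frac{(x/2)^{-i\mu}}{\Gamma(1-i\mu)}\Big],\qquad K_{i\mu}(x)\simeq\operatorname{Re}\big[\Gamma(i\mu)(x/2)^{-i\mu}\big].\tag{B1}$$

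The integrals with Bessel functions are
$$\int_0^\infty(p/2)^{i\nu}J_L(pr)\,dp=r^{-1-i\nu}q(\nu),\tag{B2}$$
$$\int_0^\infty J_L(xe^{s/2})J_L(xe^{-s/2})\,dx=\frac1\pi Q_l(\cosh s),\qquad s\ne0,\tag{B3}$$
$$\int_0^\infty\zeta^2K_{i\mu}(p\zeta)K_{i\mu}(p'\zeta)\,d\zeta=\frac{\pi\,G(s)}{8(pp')^{3/2}} .\tag{B4}$$
Formula (B4) is [13, 6.576.4] followed by quadratic transformations of ${}_2F_1$.

The Mellin transform of $K_{i\mu}$ at the point $a$ is $2^{a-2}\Gamma(\frac{a+i\mu}2)\Gamma(\frac{a-i\mu}2)$. Applying the Mellin–Parseval formula to (B4) on the line $a=\frac32+i\nu$ gives
$$G(s)=\frac2{\pi^2}\int_{-\infty}^\infty d\nu\,e^{i\nu s}\,\Big|\Gamma\Big(\frac34+\frac{i(\mu+\nu)}2\Big)\Gamma\Big(\frac34+\frac{i(\mu-\nu)}2\Big)\Big|^2 .\tag{B5}$$

For $s>0$, the Legendre functions satisfy
$$Q_l(\cosh s)=\int_s^\infty\frac{e^{-Lu}\,du}{\sqrt{2\cosh u-2\cosh s}},\qquad\sum_{l\ge0}(2l+1)Q_l(\cosh s)^2=\frac1{\sinh^2s}.\tag{B6}$$
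The sum is Parseval's identity for Heine's expansion $(x-\tau)^{-1}=\sum_l(2l+1)Q_l(x)P_l(\tau)$. We also use
$$\int_0^\infty\tau K_0^2\,d\tau=\frac12,\qquad\int_0^\infty\tau^2K_0^2\,d\tau=\frac{\pi^2}{32},\qquad\int_0^\infty\frac{J_1^2}{\tau^2}\,d\tau=\frac4{3\pi}.\tag{B7}$$
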